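\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}

\title{A scaling law for induced Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(c,t)$-sparse if no two sets of at least $t$ vertices have density above $1-c$ between them. Fox, Nenadov and Pham asked how many edges a subgraph of such a graph can have if it lies in a hereditary property missing a bipartite graph. The dependence of the answer on $t$ has been known for a few forbidden graphs, and for properties whose answer is linear in the number of vertices.

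We reduce the general question to the case of bounded $t$. For every bipartite $H$, a $(c,t)$-sparse graph with $n$ vertices, average degree $d\ge 4t$ and no induced copy of $H$ has an induced $K_{s,s}$-free subgraph with at most $n/t$ vertices and average degree $\Omega((d/t)^{1-O(1/s)})$. Hence every Zarankiewicz-type bound for a hereditary property extends to $(c,t)$-sparse graphs with essentially optimal dependence on $t$. For connected $H$ with at least three vertices and $t\ge C\log n$ we obtain an exact scaling law: the extremal number is $\Theta(t^2\varphi_H(n/t))$ for a function $\varphi_H$ of one variable. We also extend the dense patch theorem of Hunter, Milojevi\'c, Sudakov and Tomon to all polynomial densities. The loss of order $1/s$ in these results is necessary, and the polynomial degree-boundedness theorem of Gir\~ao and Hunter has no exact analogue for superlinear bounds.
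\end{abstract}

\section{Introduction}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, an $n$-vertex graph which is \emph{$K_{s,s}$-free}, that is, has no $K_{s,s}$ as a subgraph, has $O(n^{2-1/s})$ edges. Much better bounds hold within a \emph{hereditary} property $\cP$, a family of graphs closed under taking induced subgraphs. As soon as $\cP$ misses a bipartite graph, its $K_{s,s}$-free members have $O_s(n^{\alpha})$ edges for some $\alpha<2$ independent of $s$ \cite{BBCD,GH,HMST1}. Finding the right bound for a given $\cP$ is the subject of the induced Tur\'an problem \cite{LTTZ,HMST1} and of many Zarankiewicz problems in geometry.

Alon, Krivelevich and Samotij \cite{AKS} studied the largest number $\ex(\Gamma,\cP)$ of edges in a subgraph of $\Gamma$ which belongs to $\cP$, for a random graph $\Gamma$. Fox, Nenadov and Pham \cite{FNP} joined the two lines of work. For vertex sets $A,B$, let $e(A,B)$ be the number of adjacent pairs in $A\times B$. Given $0<c<1$ and $t\ge1$, a graph is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $|A|,|B|\ge t$. The sets are allowed to overlap. Dense random graphs are examples with $t=\Theta(\log n)$, Paley graphs are examples with $t=\Theta(\sqrt n)$, and $K_{t,t}$-free graphs are $(1/t^2,t)$-sparse.

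\begin{problem}[\cite{FNP}]\label{prob}
Determine $\ex(\Gamma,\cP)$ when $\Gamma$ is $(c,t)$-sparse and the hereditary property $\cP$ misses a bipartite graph.
\end{problem}

The new feature of Problem \ref{prob} is the dependence on $t$. Write $\cP_H$ for the property of having no induced copy of $H$. The bound
\begin{equation}\label{eq:shape}
\ex(\Gamma,\cP)=O\big(t^{2-\alpha}n^{\alpha}\big)
\end{equation}
was proved in \cite{FNP} for $\cP_H$ with $\alpha=2-1/r$ when one part of $H$ has degrees at most $r$, and with $\alpha=1$ for trees and for string graphs. Ding, Gao, Liu, Luan and Sun \cite{DGLLS} proved it for $H=C_{2\ell}$ with $\alpha=1+1/\ell$. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST2} proved it with $\alpha=1$ whenever the $K_{s,s}$-free members of $\cP$ have $O_s(n)$ edges. In each case, $\alpha$ is the exponent already known for $K_{s,s}$-free graphs. For $\alpha>1$ the proofs depend on the particular forbidden graph.

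Our first main result explains this pattern for all hereditary properties at once.

\begin{theorem}\label{thm:main}
Let $h\ge2$ and $s\ge4h^3$ be integers, and let $H$ be a bipartite graph with at most $h$ vertices in each part. Suppose $G\in\cP_H$ is $(c,t)$-sparse, with $n$ vertices and average degree $d\ge4t$. Then $G$ has an induced $K_{s,s}$-free subgraph with at most $n/t$ vertices and average degree at least
\[
(c/2)^{14h^2}\,(d/t)^{1-2h^3/s}.
\]
\end{theorem}

Let $D_s(N,\cP)$ be the largest average degree of a $K_{s,s}$-free member of $\cP$ with at most $N$ vertices, or $1$ if that is larger.

\begin{corollary}\label{cor:main}
Let $H,h,s$ be as in Theorem \ref{thm:main}, and let $\cP$ be a hereditary property which misses $H$. Every $(c,t)$-sparse graph $\Gamma$ with $n$ vertices satisfies
\[
\ex(\Gamma,\cP)\le(2/c)^{28h^2}\,tn\,D_s(n/t,\cP)^{1+4h^3/s}.
\]
\end{corollary}

Suppose, for instance, that for every $s$ the $K_{s,s}$-free members of $\cP$ have $O_s(n^\alpha)$ edges. Then \eqref{eq:shape} holds up to a factor $(n/t)^{o(1)}$, however badly the implied constant depends on $s$. If $\alpha=1$, this factor is absent.

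Our second main result shows that for a forbidden induced subgraph this bound is close to the truth, and that the scaling in $t$ is exact once $t$ is logarithmic. Let $\ex(n,c,t,H)$ be the maximum of $\ex(\Gamma,\cP_H)$ over all $(c,t)$-sparse graphs $\Gamma$ with $n\ge2$ vertices.

\begin{theorem}\label{thm:scaling}
Let $H$ be a connected bipartite graph with at least three vertices and at most $h$ vertices in each part.
\begin{enumerate}[(i)]
\item There is a function $\varphi_H\colon[1,\infty)\to(0,\infty)$ such that for every $0<c<1$ there is $C$ with
\[
C^{-1}t^2\varphi_H(n/t)\le\ex(n,c,t,H)\le Ct^2\varphi_H(n/t)
\]
whenever $C\log n\le t\le n$. The upper bound holds for all $1\le t\le n$.
\item For every $0<c<1$ and $s\ge4h^3$ there is $C$ such that, for $C\le t\le n$ and $D=D_s(n/t,\cP_H)$,
\[
C^{-1}tnD\le\ex(n,c,t,H)\le C\,tnD^{1+4h^3/s}.
\]
\end{enumerate}
\end{theorem}

Thus the worst case of Problem \ref{prob} for $\cP_H$ is equivalent, up to an arbitrarily small power of $n/t$, to the induced Tur\'an problem in $K_{s,s}$-free graphs. We do not evaluate $D_s$ or $\varphi_H$ for general $H$. For $H=K_{4,4}$, or for long even cycles, this is closely tied to classical open problems.

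If $G$ were obtained from a $K_{s,s}$-free graph by blowing up every vertex $t$ times, we could undo the blow-up by keeping each vertex with probability about $1/t$. In general $G$ need not resemble a blow-up, but we show that sampling at a slightly lower rate still works. Put $k=d/t$. In a suitable ordering of the vertices, every copy of $K_{s,s}$ with a given first vertex contains a set from a short list. The sets on the list have about $s$ vertices, and their number is roughly $(Ct)^sk^{h^3}$. The exponent of $k$ does not grow with $s$, so lowering the sampling rate by a factor $k^{O(h^3/s)}$ makes it unlikely that any of them survives. The list comes from a container argument in the spirit of Kleitman and Winston \cite{KW}.

\subsection{Optimality of Theorem \ref{thm:main}}

One might hope to remove the term $4h^3/s$ from Corollary \ref{cor:main}. It has no effect when $D_s$ is bounded. The next theorem shows that it is needed at every other reasonable growth rate, such as $n^a$ with $0<a<1$ or a power of $\log n$.

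\begin{theorem}\label{thm:lower}
Let $0<\beta<1$. Let $f\colon[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded, with $f(1)=1$ and $f(x)/x^{1-\beta}$ non-increasing. There is a bipartite graph $H$ for which the following hold.
\begin{enumerate}[(i)]
\item For every large $s$ there are an integer $S$ and a hereditary property $\cP$ missing $H$ such that
\[
D_s(n,\cP)=O(f(n))\qquad\text{and}\qquad D_S(n,\cP)=\Omega\big(f(n)^{1+\beta/(8s)}\big).
\]
\item For every $g\colon\mathbb N\to\mathbb N$ there is a hereditary property $\cP$ missing $H$ such that $\sup_nD_s(n,\cP)/f(n)$ is finite for every $s$, and is at least $g(s)$ for every large $s$.
\end{enumerate}
\end{theorem}

Since $K_{S,S}$-free graphs are $(1/S^2,S)$-sparse, part (i) shows that the loss in Theorem \ref{thm:main} and Corollary \ref{cor:main} has the correct order in $s$.

\subsection{Dense patches in arbitrary graphs}

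The dense patch theorem of \cite{HMST2} states that a graph of average degree $d$ has either an induced $C_4$-free subgraph of average degree at least $k$, or $d$ vertices spanning $\Omega_k(d^2)$ edges. Our third main result is its counterpart for polynomial densities. No induced subgraph is forbidden, and the constant in the exponent is absolute.

\begin{theorem}\label{thm:patch}
For all $0<a<1$, $k\ge1$ and integers $s>40$ there is $\gamma>0$ such that the following holds for every $t\ge1$. Every graph with $n$ vertices and average degree at least $t(n/t)^a$ contains one of the following:
\begin{enumerate}[(i)]
\item a subgraph with $m\ge t$ vertices and average degree at least $\gamma m$;
\item an induced $K_{s,s}$-free subgraph with $m$ vertices and average degree at least $km^{a(1-40/s)}$.
\end{enumerate}
\end{theorem}

One consequence is that the Zarankiewicz exponents of all hereditary properties missing a bipartite graph converge at a uniform rate as $s\to\infty$; see Corollary \ref{cor:exponent}.

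\subsection{Forbidding large complete bipartite subgraphs}

A hereditary property is \emph{degree-bounded} if $D_s(n,\cP)=O_s(1)$ for every $s$. Gir\~ao and Hunter \cite{GH} showed that the bound can then always be taken polynomial in $s$; see also \cite{BBCD}. By Theorem \ref{thm:lower}(ii), the same statement with $O_s(1)$ replaced by $O_s(n^a)$ or $O_s(\log n)$ is false: the constant can grow arbitrarily fast.

It becomes true if we allow an arbitrarily small power of the bound. Taking $c=1/t^2$ in Corollary \ref{cor:main}, we see that for $t\ge2$ every $K_{t,t}$-free member of $\cP$ with $n$ vertices has at most
\begin{equation}\label{eq:poly}
t^{85h^2}\,n\,D_s(n,\cP)^{1+4h^3/s}
\end{equation}
edges. The exponent of $t$ here does not depend on $s$.

\medskip
\textbf{Organization.} Section \ref{sec:lower} contains the constructions and the proof of Theorem \ref{thm:lower}. Section \ref{sec:count} proves the container lemma, which is used in Section \ref{sec:sample} to prove Theorems \ref{thm:main} and \ref{thm:scaling}. Theorem \ref{thm:patch} is proved in Section \ref{sec:patch}. Applications and open problems follow in Sections \ref{sec:appl} and \ref{sec:concl}.

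\textbf{Notation.} We write $N(S)$ for the set of common neighbors of a set or tuple $S$, with $N(\emptyset)=V(G)$, and $e(U)$ for the number of edges inside $U$. A \emph{$p$-random subset} contains each element independently with probability $p$. Logarithms are natural. We use without comment that subgraphs of $(c,t)$-sparse graphs are $(c,t)$-sparse.

\section{Lower bounds}\label{sec:lower}

Let $G^{(u)}$ be obtained from $G$ by replacing each vertex with a clique of size $u$ and each edge with a complete bipartite graph. Constructions of this kind appear in \cite{FNP,DGLL}. If $H$ is connected and bipartite with at least three vertices, then no two adjacent vertices of $H$ have the same closed neighborhood. An induced copy of $H$ in $G^{(u)}$ therefore meets each clique at most once. So $\cP_H$ is closed under $G\mapsto G^{(u)}$, as well as under disjoint unions and adding isolated vertices.

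\begin{lemma}\label{lem:blow}
Let $G$ be $(c,t)$-sparse.
\begin{enumerate}[(i)]
\item If $T\ge t$ is an integer with $T>1/c$, then $G^{(u)}$ is $(c-1/T,Tu)$-sparse.
\item Adding isolated vertices to $G$ gives a $(c,t/(1-c))$-sparse graph.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $|A|,|B|\ge Tu$, and pick $x\in A$ and $y\in B$ uniformly and independently. The projection of $x$ to $V(G)$ takes each value with probability at most $1/T$. Its distribution is therefore a convex combination of uniform distributions on $T$-element sets, and the same holds for $y$. Hence the projections are adjacent with probability at most $1-c$. They are equal with probability at most $1/T$.

For (ii), let $|A|,|B|\ge t/(1-c)$. If one of the two sets has fewer than $t$ vertices in $G$, then the density between them is less than $1-c$. Otherwise we apply the sparseness of $G$ to $A\cap V(G)$ and $B\cap V(G)$.
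\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:scaling}(ii)]
Put $N=n/t$. Take a $K_{s,s}$-free graph in $\cP_H$ with at most $N$ vertices and the largest possible average degree. Let $F$ be a disjoint union of copies of it with between $N/2$ and $N$ vertices. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, $F$ is $((1+c)/2,T)$-sparse for some integer $T=T(c,s)\ge2/(1-c)$.

Let $u=\lfloor(1-c)t/T\rfloor$, which is at least $2$ if $C$ is large. By Lemma \ref{lem:blow}, the graph $F^{(u)}$ padded to $n$ vertices is $(c,t)$-sparse. It lies in $\cP_H$. As $F^{(u)}$ has average degree at least $uD/2$, it has at least $Nu^2D/8=\Omega(tnD)$ edges.
\end{proof}

\subsection{Unions of random cliques}

The examples for Theorem \ref{thm:lower} are graphs in which every large set contains a clique of size $2s$, while small sets span few edges. A related combination of cliques with a random graph, due to Hunter, Milojevi\'c and Sudakov, is used for a different purpose in \cite{Tomon}.

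\begin{lemma}\label{lem:random}
Let $f$ and $\beta$ be as in Theorem \ref{thm:lower}, and let $s\ge2$. There is $S$ such that for all large $n$ there is a $K_{S,S}$-free graph $G_{s,n}$ on $n$ vertices with the following properties.
\begin{enumerate}[(i)]
\item Its average degree is at least $f(n)^{1+\beta/(8s)}/16$.
\item For $2\le j\le s$, each of its induced $K_{j,j}$-free subgraphs with $m$ vertices has average degree at most $40j^2f(m)/\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set
\[
r=2s,\qquad \xi=f(n)^{-1/(4s)},\qquad d=f(n)\xi^{-\beta/2}=f(n)^{1+\beta/(8s)},\qquad K=10/\beta.
\]
Since $f(n)\le n^{1-\beta}$, we have $d=o(n)$ and $\xi n\to\infty$. Let $G$ be the union of $E=\lfloor nd/r^2\rfloor$ cliques on independent, uniformly random $r$-subsets of $[n]$. We claim that with positive probability the following all hold.
\begin{enumerate}[(a)]
\item $e(G)\ge nd/32$.
\item Every set of at least $\xi n$ vertices contains one of the cliques.
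\item Every set of $m\le\xi n$ vertices meets at most $Kmf(m)$ of the cliques in two or more vertices.
\end{enumerate}

A fixed pair lies in a given clique with probability $\pi=\binom r2/\binom n2$. As $E\pi=o(1)$, the pair is an edge with probability at least $E\pi/2$. Thus $\mathbb E\,e(G)\ge E\binom r2/2\ge nd/16$. Since always $e(G)\le nd/2$, property (a) has probability at least $1/16$.

A set of at least $\xi n$ vertices contains a given clique with probability at least $(\xi/2)^r=2^{-r}f(n)^{-1/2}$. So (b) fails with probability at most $2^n\exp(-\Omega(nf(n)^{1/2}))=o(1)$.

For (c), fix a set of size $m=xn$, where $0<x\le\xi$. The number of cliques meeting it at least twice is binomial, with mean at most
\[
E\binom r2x^2\le mdx\le mf(m)x^{\beta}\xi^{-\beta/2}\le mf(m)x^{\beta/2}.
\]
Here we used $f(n)\le f(m)x^{\beta-1}$. By Chernoff's bound, this number exceeds $Kmf(m)$ with probability at most
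\[
(ex^{\beta/2}/K)^{Kmf(m)}\le\big(x(e/10)^{10}\big)^m.
\]
There are at most $(e/x)^m$ sets of size $m$, so (c) fails with probability less than $10^{-4}$. This proves the claim.

Fix $G$ satisfying (a)--(c). Then (i) holds. Suppose $U$ has size $m$ and induces a $K_{j,j}$-free graph, where $j\le s$. It meets every clique in fewer than $2j$ vertices, so $m<\xi n$ by (b). By (c), $e(U)\le2j^2Kmf(m)$, which gives (ii).

Finally, choose $S$ with $4s^2Kf(2S)<S$. For large $n$, property (c) shows that any $2S$ vertices span at most $2s^2\cdot2KSf(2S)<S^2$ edges. So $G$ is $K_{S,S}$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $s_0=\lceil4/\beta\rceil$. The standard deletion argument gives bipartite $K_{s_0,s_0}$-free graphs with $m$ vertices and average degree $\Omega(m^{1-2/(s_0+1)})$. For large $m$ this exceeds $40s_0^2f(m)/\beta$; let $H$ be such a graph. By Lemma \ref{lem:random}(ii), $G_{s,n}\in\cP_H$ whenever $s\ge s_0$.

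For (i), fix $s\ge s_0$. Let $\cP$ consist of the edgeless graphs and all induced subgraphs of the graphs $G_{s,n}$. Both bounds follow from Lemma \ref{lem:random}.

For (ii), let $S_j$ be the value of $S$ given by Lemma \ref{lem:random} for $s=j$. We may assume that $S_j$ is strictly increasing. For each $j\ge s_0$, choose $n_j$ so large that $f(n_j)^{\beta/(8j)}\ge16g(s)$ for all $s\le S_{j+1}$. Let $\cP$ consist of the edgeless graphs and all induced subgraphs of the graphs $G_{j,n_j}$.

For fixed $s\ge2$, Lemma \ref{lem:random}(ii) bounds the $K_{s,s}$-free induced subgraphs of all but finitely many of these graphs. Hence $D_s(n,\cP)=O_s(f(n))$. On the other hand, if $S_j\le s<S_{j+1}$, then $G_{j,n_j}$ is $K_{s,s}$-free with average degree at least $g(s)f(n_j)$.
\end{proof}

\section{Counting sets with large common neighborhoods}\label{sec:count}

Throughout this section, $H$ is bipartite with at most $h$ vertices in each part, $h\ge2$, and $G\in\cP_H$ is $(c,t)$-sparse. Set
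\[
b=2/c,\qquad L=b^{4h^2},\qquad M=L^3.
\]
A vertex is \emph{exceptional} for a set $U$ if $|U|\ge t$ and it has more than $(1-c)|U|$ neighbors in $U$. By sparseness, fewer than $t$ vertices are exceptional for any given set. If $|U|\ge bt$ and $v$ is not exceptional for $U$, then
\begin{equation}\label{eq:shrink}
|U\setminus(N(v)\cup\{v\})|\ge c|U|-1\ge|U|/b.
\end{equation}

An $h$-tuple $(y_1,\dots,y_h)$ of vertices, with repetitions allowed, is \emph{rich} if it has at least $Lt$ common neighbors, and \emph{poor} otherwise. We use the same words for $h$-element sets. The tuple is \emph{independent} if its entries are distinct and pairwise non-adjacent. It is \emph{singular} if there are $I\subseteq[h]$ and $j\in[h]\setminus I$ such that $y_j$ is exceptional for
\[
N(\{y_i:i\in I\})\setminus\bigcup_{i\notin I,\ i<j}N(y_i).
\]
This set does not depend on $y_j$. Hence, for every vertex set $W$,
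\begin{equation}\label{eq:singular}
W^h\text{ contains at most }h2^ht|W|^{h-1}\text{ singular tuples.}
\end{equation}

The next two lemmas use the embedding and dependent random choice arguments of \cite{FNP,HMST1}. Up to the constants, Lemma \ref{lem:density}(i) is a case of \cite[Corollary 1.3]{FNP}, and its consequence (ii) was noted in \cite{DGLLS}. We include the proofs because we need (iii), as well as the dependence on $c$.

\begin{lemma}\label{lem:embed}
Every rich independent $h$-tuple is singular.
\end{lemma}
\begin{proof}
Suppose $(y_1,\dots,y_h)$ is rich, independent and not singular. For $I\subseteq[h]$, let $U_I$ be the set of vertices outside the tuple which are adjacent to $y_i$ exactly when $i\in I$. Start from $N(\{y_i:i\in I\})$, which has at least $Lt$ elements, and remove the neighborhoods of the other entries in order. Each removal keeps at least a $c$-fraction. Therefore
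\[
|U_I|\ge c^hLt-h\ge b^{-h}Lt.
\]

Map one part of $H$ injectively into the tuple. Give each vertex $w$ of the other part the candidate set $U_I$, where $I$ indexes the images of the neighbors of $w$. We embed these vertices one at a time. For $w$, choose a candidate which is not exceptional for any of the remaining candidate sets. Then delete this candidate and its neighbors from those sets.

By \eqref{eq:shrink}, all candidate sets keep size at least $b^{-2h}Lt\ge bht$. Fewer than $ht$ vertices are excluded at each step, so a choice always exists. The result is an induced copy of $H$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:density}
The following hold for every non-empty $W\subseteq V(G)$ and every $0<c'<1$.
\begin{enumerate}[(i)]
\item $e(W,W)\le(L^2t/|W|)^{1/h}|W|^2$.
\item $G$ is $(c',t')$-sparse, where $t'=(4/(1-c'))^hL^2t$.
\item At most $(Mt/|W|)^{1/h}|W|^h$ tuples in $W^h$ are rich.
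\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if $|B|\ge Lt$, then $B^h$ contains at least $\frac12b^{-h^2}|B|^h$ poor tuples. Let $B_0=B$. For $0\le i<h$, choose $y_{i+1}\in B_i$ not exceptional for $B_i$, and form $B_{i+1}$ by deleting $y_{i+1}$ and its neighbors. By \eqref{eq:shrink}, $|B_i|\ge b^{-i}|B|\ge bt$, and there are at least $|B_i|/b$ choices for $y_{i+1}$. This gives at least $b^{-h^2}|B|^h$ independent tuples. By \eqref{eq:singular}, at most $\frac12b^{-h^2}|B|^h$ of them are singular. The others are poor by Lemma \ref{lem:embed}.

Write $|W|=xt$ and $e(W,W)=\rho|W|^2$. If $\rho\le2L/x$, then $\rho^h\le\rho\le L^2/x$, which gives (i). Otherwise, the vertices of $W$ with at least $Lt$ neighbors in $W$ have degree sum at least $\rho|W|^2/2$ in $G[W]$. Count pairs consisting of such a vertex $v$ and a poor tuple in $(N(v)\cap W)^h$. By convexity,
\[
\tfrac12b^{-h^2}|W|\,(\rho|W|/2)^h\le Lt\,|W|^h.
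\]
Thus $\rho^h\le2^{h+1}b^{h^2}L/x\le L^2/x$, proving (i).

For (ii), by averaging it suffices to consider sets with $|A|=|B|\ge t'$. Applying (i) to $A\cup B$ gives
\[
e(A,B)\le4(L^2t/t')^{1/h}|A||B|=(1-c')|A||B|.
\]

In (iii) we may assume $x\ge1$. By Lemma \ref{lem:embed}, a rich tuple has two equal entries, has two adjacent entries, or is singular. The proportion of rich tuples in $W^h$ is therefore at most
\[
\binom h2\Big(\frac1x+\rho\Big)+\frac{h2^h}{x}\le(h^2+h2^h)(L^2/x)^{1/h}\le(M/x)^{1/h},
\]
since $h^2+h2^h\le16^h\le L^{1/h}$.
\end{proof}

Call a set $S$ \emph{full} if every tuple in $S^h$ is rich. The following container lemma is the main step of the proof. The factor $y^{h^3}$ in it does not depend on $R$. The use of light tuples is modelled on the embedding technique of Fox and Sudakov \cite{FS}.

\begin{lemma}\label{lem:container}
Let $y\ge1$, let $W\subseteq V(G)$ satisfy $|W|\le Mty$, and let $R\ge0$ be an integer. There is a family of at most $(2Mt)^{hR}y^{h^3}$ pairs $(T,Z)$ of disjoint subsets of $W$, each with
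\[
|T|=hR\qquad\text{and}\qquad|Z|\le Mt\,y^{(1-1/h^2)^R},
\]
such that every full $S\subseteq W$ with $|S|\ge hR$ satisfies $T\subseteq S\subseteq T\cup Z$ for some pair in the family.
\end{lemma}
\begin{proof}
We first construct such a family for $R=1$ with at most $h|W|^h$ pairs. If $|W|\le Mt$, take all pairs $(T,W\setminus T)$ with $|T|=h$.

Otherwise let $\eta=(Mt/|W|)^{1/h^2}$. For $0\le j<h$, call a tuple $F\in W^j$ \emph{light} if it is an initial segment of at most $(\eta|W|)^{h-j}$ rich tuples in $W^h$. Call an $h$-tuple light if it is poor. The empty tuple is light by Lemma \ref{lem:density}(iii).

For a light $F$ of length $j<h$, let $Z(F)$ be the set of $v\in W$ for which $(F,v)$ is not light. Each such $v$ accounts for at least $(\eta|W|)^{h-j-1}$ rich extensions of $F$. So
\[
|Z(F)|\le\eta|W|\le Mt\,y^{1-1/h^2}.
\]
For every $h$-tuple of distinct vertices of $W$, with underlying set $T$, and every light proper initial segment $F$ of it, put $(T,Z(F)\setminus T)$ in the family. This gives at most $h|W|^h$ pairs.

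Let $S\subseteq W$ be full with $|S|\ge h$, and take a longest light tuple $F$ of distinct vertices of $S$. Its length is less than $h$ because $S$ is full. By maximality, every vertex of $S$ outside $F$ lies in $Z(F)$. Extending $F$ to $h$ distinct vertices of $S$ gives the required pair.

We now use induction on $R$. For $R=0$, take the single pair $(\emptyset,W)$. For $R\ge1$ and each pair $(T_1,Z_1)$ constructed above, apply the induction hypothesis to $Z_1$ with parameters $y^{1-1/h^2}$ and $R-1$. For each resulting pair $(T_2,Z_2)$, include $(T_1\cup T_2,Z_2)$. Subsets of full sets are full, so this family has the covering property. Its size is at most
\[
h(Mty)^h\cdot(2Mt)^{h(R-1)}y^{h^3-h}\le(2Mt)^{hR}y^{h^3}.\qedhere
\]
\end{proof}

\section{Sampling}\label{sec:sample}

We pass to a random vertex subset and then discard some of its vertices. The following lemma records the expectation argument, which we use three times.

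\begin{lemma}\label{lem:sample}
Let $G$ have $n$ vertices and average degree $d>0$, and let $0<p\le1$. Let $U$ be a $p$-random subset of $V(G)$, and let $U'\subseteq U$ be determined by $U$. Suppose that every edge $uv$ satisfies
\[
\Pr[u,v\in U'\mid u,v\in U]\ge3/4.
\]
Then for some outcome, $G[U']$ has at most $4pn+2$ vertices, at least $p^2e(G)/4$ edges, and average degree at least $pd/4$.
\end{lemma}
\begin{proof}
Let $X=e(U')$ if $|U|\le4pn+2$, and let $X=0$ otherwise. Conditioned on $u,v\in U$, Markov's inequality gives $|U|\le4pn+2$ with probability at least $3/4$. Hence $\mathbb EX\ge p^2e(G)/2$. Since $\mathbb E[pd|U|/8]=p^2e(G)/4$, some outcome satisfies
\[
X\ge p^2e(G)/4+pd|U|/8.
\]
This outcome has all three properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $G$ by an induced subgraph of maximum average degree, we may assume that no subgraph has average degree above $d$. We can then order the vertices so that every vertex $x$ has a set $W_x$ of at most $d$ later neighbors. With $L$ and $M$ as in Section \ref{sec:count}, set
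\[
k=\frac dt,\qquad\theta=\frac{k^{-2h^3/s}}{32M},\qquad p=\frac\theta t,\qquad r=h\Big\lfloor\frac{s-2}h\Big\rfloor.
\]
Note that $s/2\le r\le s-2$. Let $U$ be a $p$-random subset of $V(G)$. Form $U'$ by deleting the first vertex of every copy of $K_{s,s}$ in $G[U]$. Then $G[U']$ is $K_{s,s}$-free.

A \emph{witness} for $x$ is a set of one of the following two kinds:
\begin{enumerate}[(a)]
\item a set $T$ from the family given by Lemma \ref{lem:container} for $W=W_x$, $y=k$ and $R=r/h$;
\item the union of a poor $h$-element set $Q\subseteq W_x$ and $r$ vertices of $N(Q)$.
\end{enumerate}
There are at most $(2Mt)^rk^{h^3}$ witnesses of the first kind, each of size $r$. There are at most $(kt)^h(Lt)^r$ of the second kind, each of size $h+r$.

Let $u\ne x$, and suppose $x$ is the first vertex of a $K_{s,s}$ in $G[U]$ with parts $X\ni x$ and $Y$. We claim that $U\setminus\{x,u\}$ contains a witness for $x$. We have $Y\subseteq W_x$. If $Y\setminus\{u\}$ is full, then it contains a witness of kind (a). Otherwise it contains a poor tuple, and hence a poor $h$-element set $Q$. Together with $r$ vertices of $X\setminus\{x,u\}$, this is a witness of kind (b).

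The set $U\setminus\{x,u\}$ is independent of the event $x,u\in U$. Therefore
\[
\Pr[x\notin U'\mid x,u\in U]\le(2M\theta)^rk^{h^3}+(\theta k)^h(L\theta)^r\le2(2M\theta)^rk^{h^3}\le2\cdot16^{-r}\le\frac18.
\]
Applying this to both ends of an edge verifies the hypothesis of Lemma \ref{lem:sample}. We obtain an induced $K_{s,s}$-free subgraph with at most $4\theta n/t+2$ vertices. This is at most $n/t$, as $n>d\ge4t$. Its average degree is at least
\[
\frac{\theta k}4=\frac{k^{1-2h^3/s}}{128M}\ge(c/2)^{14h^2}k^{1-2h^3/s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $G\subseteq\Gamma$ belong to $\cP$ and have average degree $d$. We may assume $d\ge4t$. Put $z=2h^3/s\le1/2$. Theorem \ref{thm:main} gives
\[
(d/t)^{1-z}\le(2/c)^{14h^2}D_s(n/t,\cP).
\]
The result follows, since $1/(1-z)\le1+2z\le2$.
\end{proof}

This also gives the upper bound in Theorem \ref{thm:scaling}(ii), so that part is complete.

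\subsection{Exact scaling}

If we only wish to reduce $t$ to a logarithmic value, the sampling loses just a constant factor.

\begin{lemma}\label{lem:inherit}
For every bipartite $H$ and $0<c<1$ there is $K\ge6$ such that the following holds. Let $N\ge1$, and let $G\in\cP_H$ be $(1/4,\tau)$-sparse, with at most $N\tau$ vertices and at least one edge. If $\max(1,\log N)\le\ell\le\tau$, then $G$ has a $(c,K\ell)$-sparse induced subgraph with at most $6N\ell$ vertices and at least $(\ell/\tau)^2e(G)/4$ edges.
\end{lemma}
\begin{proof}
Use the notation of Section \ref{sec:count} with sparseness parameters $(1/4,\tau)$, so that $L$ and $M$ depend only on $h$. Apply Lemma \ref{lem:container} with $W=V(G)$, $y=e^\ell$ and $R=\lceil h^2\log\ell\rceil$. As $(1-1/h^2)^R\le1/\ell$, each pair $(T,Z)$ in the family has $|Z|\le eM\tau$.

Let $q=\lceil K_0\ell\rceil$, where $K_0\ge h$ is a large constant depending only on $h$. A \emph{witness} is now a set of one of the following two kinds:
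\begin{enumerate}[(a)]
\item the union of $T$ and $q$ vertices of $Z$, for a pair $(T,Z)$ in the family;
\item the union of a poor $h$-element set and $q$ of its common neighbors.
\end{enumerate}
Let $U$ be a $p$-random subset with $p=\ell/\tau$. The expected number of witnesses in $U$ is at most
\[
(2M\ell)^{hR}e^{h^3\ell}\,\frac{(eM\ell)^q}{q!}+(e^\ell\ell)^h\,\frac{(L\ell)^q}{q!}\le e^{O_h(\ell)}\Big(\frac{e^2M}{K_0}\Big)^q\le\frac14.
\]
Here we used $R\log(2M\ell)=O_h(\ell)$ and $q!\ge(q/e)^q$.

Put $U'=U$ if deleting at most two vertices from $U$ leaves a set containing no witness, and put $U'=\emptyset$ otherwise. For an edge $uv$, the set $U\setminus\{u,v\}$ contains no witness with probability at least $3/4$, independently of the event $u,v\in U$. So Lemma \ref{lem:sample} gives an outcome in which $U'=U$ has the required numbers of vertices and edges. Let $U_0\subseteq U$ contain no witness and satisfy $|U\setminus U_0|\le2$.

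We claim that $G[U]$ is $(1/(4h),m)$-sparse, where $m=2(hR+q+2)=O_h(\ell)$. Suppose $A,B\subseteq U$ have size at least $m$ and $e(A,B)>(1-1/(4h))|A||B|$. At least half of the vertices of $A$ have at most $|B|/(2h)$ non-neighbors in $B$. Let $A'$ consist of those which lie in $U_0$, so that $|A'|\ge hR+q$.

Any $h$ vertices of $A'$ have at least $|B|/2-2\ge q$ common neighbors in $U_0$. Since $U_0$ has no witness of kind (b), the set $A'$ is full. Then $T\subseteq A'\subseteq T\cup Z$ for some pair in the family, and $A'$ contains a witness of kind (a). This contradiction proves the claim.

Finally, Lemma \ref{lem:density}(ii), applied to $G[U]$ with parameters $(1/(4h),m)$, shows that $G[U]$ is $(c,K\ell)$-sparse for a suitable $K=K(h,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}(i)]
Define $\varphi_H(N)$ as the supremum of $e(G)/\tau^2$ over all positive integers $\tau$ and all $(1/2,\tau)$-sparse graphs $G\in\cP_H$ with at most $N\tau$ vertices. Then $0<\varphi_H(N)\le N^2$. Put $N=n/t$.

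By Lemma \ref{lem:density}(ii), a $(c,t)$-sparse graph $G\in\cP_H$ is $(1/2,\tau)$-sparse for $\tau=\lceil8^hL^2t\rceil$. If it has at most $n$ vertices, then it has at most $N\tau$ vertices. So $e(G)\le\tau^2\varphi_H(N)$, which is the upper bound.

For the lower bound, take an integer $\tau_0$ and a $(1/2,\tau_0)$-sparse graph $G_0\in\cP_H$ with at most $N\tau_0$ vertices and at least $\tau_0^2\varphi_H(N)/2$ edges. Let $u=\lceil t\rceil$ and $\tau=4\tau_0u$. By Lemma \ref{lem:blow}(i), the graph $G_0^{(u)}\in\cP_H$ is $(1/4,\tau)$-sparse. It has at most $N\tau$ vertices and at least $\tau^2\varphi_H(N)/32$ edges.

Let $K$ be given by Lemma \ref{lem:inherit}, and put $\ell=(1-c)t/K$. If $t\ge C\log n$ and $C$ is large, then $\max(1,\log N)\le\ell\le\tau$. The lemma yields a $(c,(1-c)t)$-sparse graph in $\cP_H$ with at most $6N\ell\le n$ vertices and at least $\ell^2\varphi_H(N)/128$ edges. By Lemma \ref{lem:blow}(ii), padding it to $n$ vertices gives a $(c,t)$-sparse graph in $\cP_H$.
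\end{proof}

\section{Dense patches}\label{sec:patch}

In Theorem \ref{thm:patch} there is no forbidden induced subgraph to supply a density bound. We get one by passing to a subgraph which is densest relative to its size, an idea going back to Erd\H{o}s and Simonovits \cite{ES}. The following lemma then replaces Lemma \ref{lem:container}. It encodes a complete bipartite graph by always revealing a vertex from the smaller of the two candidate sets.

\begin{lemma}\label{lem:alternate}
Let $0<\beta<1$, $\tau\ge1$ and $K=2\cdot4^{1/\beta}$. Suppose $G$ satisfies
\begin{equation}\label{eq:profile}
e(A,B)\le4(\tau/|A|)^\beta|A||B|\qquad\text{whenever }0<|A|\le|B|.
\end{equation}
Let $|A|\le\tau x$ and $|B|\le\tau y$, where $x,y\ge1$, and let $j\ge0$ be an integer. There is a family of at most $(K\tau)^j(xy)^{2/\beta}$ subsets of $A\cup B$, each of size $j$, with the following property. If $X\subseteq A$ is completely joined to $Y\subseteq B$ and $|X|,|Y|\ge j$, then $X\cup Y$ contains a member of the family.
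\end{lemma}
\begin{proof}
We use induction on $j$, taking $\{\emptyset\}$ for $j=0$. By symmetry assume $|A|\le|B|$. List $A$ as $v_1,v_2,\dots$ in non-increasing order of degree into $B$. Applying \eqref{eq:profile} to $\{v_1,\dots,v_i\}$ and $B$ gives
\[
|N(v_i)\cap B|\le\lambda_i|B|,\qquad\text{where }\lambda_i=\min\{1,4(\tau/i)^\beta\}.
\]
As $i\le\tau y$, we have $\lambda_iy\ge1$. Apply the induction hypothesis to $A\setminus\{v_i\}$ and $N(v_i)\cap B$, with parameters $x$, $\lambda_iy$ and $j-1$. Add $v_i$ to every set obtained, and take the union of these families over $i$.

Given $X$ and $Y$, choose any $v_i\in X$. Then $Y\subseteq N(v_i)\cap B$, so the $i$th family has a member inside $X\cup Y$. The bound on the size of the family follows from
\[
\sum_{i\ge1}\lambda_i^{2/\beta}\le\int_0^\infty\min\big\{1,(4^{1/\beta}\tau/z)^2\big\}\,dz=K\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
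Let $\eta=20/s$. The hypothesis implies $n>t$, so it remains true if we replace $a$ by $\min(a,1-\eta)$, which is at least $a(1-\eta)$. We may therefore assume $\beta:=1-a\ge\eta$, provided we obtain the exponent $a'=a(1-\eta)$ in (ii). Implied constants below depend only on $a$ and $s$.

Choose a non-empty induced subgraph $G$ which maximizes $d/n^a$, where from now on $n$ and $d$ denote the order and average degree of $G$. Write $d/n^a=\tau^\beta$, so that $\tau\ge t$. Put $N=n/\tau$ and $D=N^a$. Then $d=\tau D=nN^{-\beta}$, and in particular $N>1$. If $N$ is bounded in terms of $a,s,k$, then $G$ satisfies (i). So assume $N$ is large.

By maximality, $e(W,W)\le\tau^\beta|W|^{2-\beta}$ for every $W\subseteq V(G)$. Taking $W=A\cup B$ gives \eqref{eq:profile} when $|A|=|B|$. The general case follows by averaging over subsets of $B$.

Let $Q=16^{1/a}$, and let $Z$ be the set of vertices of degree above $Qd$. Then $|Z|\le n/Q$, and \eqref{eq:profile} gives
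\[
e(Z,V(G))\le4\tau^\beta(n/Q)^an=dn/4=e(G)/2.
\]
So $G'=G-Z$ has average degree at least $d/2$ and maximum degree at most $\tau QD$. We work in $G'$ from now on.

For every vertex $x$ and neighbor $w$ of $x$, apply Lemma \ref{lem:alternate} to $N(w)\setminus\{x\}$ and $N(x)\setminus\{w\}$ with $j=s-2$. A \emph{witness} for $x$ is a member of the resulting family together with $w$. Each witness has $s-1$ vertices, and the number of witnesses for $x$ is at most
\[
\tau QD\cdot(K\tau)^{s-2}(QD)^{4/\beta}\le(K\tau)^{s-1}(QD)^{5/\beta}.
\]
Suppose $x$ lies in a $K_{s,s}$ with parts $X\ni x$ and $Y$, and let $u\ne x$. Choose $w\in Y\setminus\{u\}$. The sets $X\setminus\{x,u\}$ and $Y\setminus\{w,u\}$ have at least $s-2$ elements each. So the copy contains a witness for $x$ which avoids $x$ and $u$.

Set
\[
\theta=\frac{(QD)^{-5/(\beta(s-1))}}{8K},\qquad p=\frac\theta\tau.
\]
Let $U$ be a $p$-random subset of $V(G')$, and form $U'$ by deleting every vertex which lies in a $K_{s,s}$ of $G'[U]$. By the union bound over witnesses,
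\[
\Pr[x\notin U'\mid x,u\in U]\le(K\theta)^{s-1}(QD)^{5/\beta}\le1/8.
\]
Lemma \ref{lem:sample} gives an induced $K_{s,s}$-free subgraph with $m\le4\theta N+2$ vertices and average degree at least $\theta D/8$.

Since $\beta\ge20/s$, we have $\theta=\Omega(D^{-1/2})$. Thus $\theta N\ge1$ for large $N$, and $m\le6\theta N$. Also $1-a'=\beta+a\eta\le2\beta$. The ratio of the average degree to $m^{a'}$ is therefore at least
\[
\frac{\theta D}{48(\theta N)^{a'}}=\frac{\theta^{1-a'}D^\eta}{48}\ge\frac{\theta^{2\beta}D^\eta}{48}=\Omega\big(D^{20/s-10/(s-1)}\big).
\]
This exceeds $k$ when $N$ is large, which gives (ii).
\end{proof}

\section{Applications to hereditary families}\label{sec:appl}

\textbf{Linear bounds.} A degree-bounded property misses a bipartite graph, since bipartite $C_4$-free graphs can have arbitrarily large average degree. For such a property, Corollary \ref{cor:main} gives $\ex(\Gamma,\cP)=O_\cP((2/c)^{28h^2}tn)$. This covers string graphs and graphs with no induced subdivision of a fixed graph \cite{KO}, as well as graphs with no induced copy of a fixed tree \cite{KP}. We thereby recover the linear bounds on $\ex(\Gamma,\cP)$ from \cite{FNP,HMST2}, and, by \eqref{eq:poly}, the theorem of Gir\~ao and Hunter.

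\medskip
\textbf{Almost linear bounds.} Du, Gir\~ao, Hunter, McCarty and Scott \cite{DGHMS} proved that there is an absolute constant $C_0$ with the following property. For $k,s\ge2$, every $K_{s,s}$-free graph of average degree at least $k^{C_0s^3}$ has an induced $C_4$-free subgraph of average degree at least $k$. Applying this to the subgraph given by Theorem \ref{thm:main} with $s=4h^3$, we get a bound which is polynomial in $k$ and $1/c$ and linear in $t$.

\begin{corollary}\label{cor:c4}
For every bipartite $H$ there is $C$ such that the following holds for all $k\ge2$. Every $(c,t)$-sparse graph in $\cP_H$ with average degree at least $(k/c)^Ct$ has an induced $C_4$-free subgraph of average degree at least $k$.
\end{corollary}

In particular, suppose the $C_4$-free members of a hereditary property $\cP$ have at most $n(\log n)^{O(1)}$ edges. Then $\cP$ misses a bipartite graph, and for fixed $c$ we have $\ex(\Gamma,\cP)\le tn(\log n)^{O(1)}$. The same holds with $n^{o(1)}$ in place of $(\log n)^{O(1)}$.

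\medskip
\textbf{Polynomial bounds.} Corollary \ref{cor:main} transfers every known bound of the form $O_s(n^\alpha)$. For example, Dong, Gao, Li and Liu \cite{DGLL} proved the bound $O_s(n^{1+1/\ell})$ when the forbidden induced subgraph $H$ is a theta graph with paths of length $\ell$. It follows that
\[
\ex(\Gamma,\cP_H)=O\big(t^{1-1/\ell}n^{1+1/\ell}(n/t)^\eps\big)
\]
for every $\eps>0$. Sheffield's bound \cite{Sheffield} for $r$-degenerate bipartite graphs transfers in the same way.

Finally, define the exponents
\[
\alpha_s(\cP)=1+\limsup_{n\to\infty}\frac{\log D_s(n,\cP)}{\log n},\qquad\alpha(\cP)=\sup_s\alpha_s(\cP).
\]

\begin{corollary}\label{cor:exponent}
Let $\cP$ be a hereditary property which misses a bipartite graph. Then $\alpha(\cP)$ is the infimum of the $\alpha\ge1$ for which \eqref{eq:shape} holds for every fixed $c$, uniformly in $t$ and $\Gamma$. Moreover, for every $s>40$,
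\[
\alpha_s(\cP)\le\alpha(\cP)\le\alpha_s(\cP)+40/s.
\]
\end{corollary}
\begin{proof}
We may restrict attention to $\alpha\le2$ and $t\le n$. If $\alpha>\alpha(\cP)$, then \eqref{eq:shape} follows from Corollary \ref{cor:main} with $s$ large. Conversely, \eqref{eq:shape} applied to $K_{s,s}$-free graphs gives $\alpha\ge\alpha_s(\cP)$ for every $s$.

For the second statement, let $0<a<\alpha_S(\cP)-1$ for some $S$, and let $k\ge1$. Take $\gamma$ from Theorem \ref{thm:patch}. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, outcome (i) of that theorem is impossible in a $K_{S,S}$-free graph once $t$ is a large constant. For this $t$, the property $\cP$ contains a $K_{S,S}$-free graph with $n$ vertices and average degree at least $t(n/t)^a$, for some $n$. So outcome (ii) occurs within $\cP$. As $k$ is arbitrary, $\alpha_s(\cP)-1\ge a(1-40/s)\ge a-40/s$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

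\textbf{Small values of $t$.} The properties in Theorem \ref{thm:lower} are not defined by a single forbidden graph. We do not know whether any loss is needed for $\cP_H$.

\begin{problem}
Does Theorem \ref{thm:scaling}(i) hold for all $C\le t\le n$? Is $\alpha_s(\cP_H)=\alpha(\cP_H)$ for all $s$ large in terms of $H$?
\end{problem}

A positive answer to the first question would remove the factor $(n/t)^\eps$ from the applications above. For the forbidden graphs with $\alpha>1$ treated in \cite{FNP,DGLLS}, the bounds of those papers have no such factor, and so remain sharper than what Corollary \ref{cor:main} gives.

\medskip
\textbf{Copies induced in the host graph.} The embedding theorems of \cite{FNP} find a copy of $H$ in $G\subseteq\Gamma$ which is induced in $\Gamma$. This is more than Problem \ref{prob} requires. Our proof uses that $G$ itself has no induced $H$, and the sampling makes only $G$, not $\Gamma$, free of $K_{s,s}$. It would be interesting to know whether this stronger problem can also be reduced to bounded $t$.

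\medskip
\textbf{The optimal loss.} Theorem \ref{thm:lower} with $f(n)=n^a$ shows that the constant $40$ in Theorem \ref{thm:patch} cannot be replaced by anything below a constant multiple of $1-a$. We do not know the best constant for a given $a$.

\end{document}
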